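\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\im}{\operatorname{Im}}

\title{Real-analytic integrable systems on projective hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every symplectic manifold carries a completely integrable system of smooth functions. Fomenko asked what happens in the real-analytic and algebraic categories. We prove that every smooth surface in $\PP^3$, with the Fubini--Study form, carries a real-analytic integrable system. So does every smooth ample surface in $\PP^1\times\PP^1\times\PP^1$, and every smooth cyclic cover of the plane. In every dimension, we prove that smooth hypersurfaces of projective space, and smooth complete intersections of hypersurfaces of equal degree, are integrable by bounded real-meromorphic functions. In each family we exhibit one member on which the integrals are given by explicit rational formulas. The question for an arbitrary closed symplectic manifold remains open.
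\end{abstract}

\tableofcontents

\section{Introduction}

An \emph{integrable system} on a symplectic manifold of dimension $2n$ consists of $n$ Poisson-commuting functions whose differentials are independent on a dense open set. On a closed manifold the flows of these functions are complete, and the components of the regular fibres are Lagrangian tori. Throughout, \emph{analytic} means real-analytic, and $\PP^N$ is complex projective space.

Whether such a system exists depends on the class of functions allowed. Smooth systems always exist, because one can work in disjoint Darboux balls and let the functions vanish to infinite order outside them. This construction has no analytic counterpart. Moreover, analytic integrability is known to be much more restrictive than smooth integrability for a prescribed Hamiltonian \cite{Ta,LLZ}. The existence problem in the analytic and algebraic categories goes back to Fomenko \cite{F}.

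\begin{quote}
\textbf{Question:} Does every closed analytic symplectic manifold carry an analytic integrable system? In particular, does a smooth projective hypersurface carry one?
\end{quote}

The table lists the general constructions known to us. Section~\ref{sec:history} says more about them.

\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{Manifold} & \textbf{Regularity of the integrals}\\
\hline
arbitrary & smooth \cite{F}\\
projective, with a toric degeneration & continuous, smooth on a dense open set \cite{HK}\\
toric manifolds, compact coadjoint orbits & real algebraic \cite{MF}\\
hypersurfaces of high degree & ?\\
\hline
\end{tabular}
\end{center}

A smooth surface of degree at least five in $\PP^3$ is simply connected and of general type, so it is not toric, homogeneous, or a product of Riemann surfaces. We know of no earlier analytic system on such a surface. For suitable equations, however, one can simply be written down.

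\begin{theorem}\label{thm:explicit}
Let $f$ and $g$ be binary forms of degree $k\ge1$ without repeated roots. Give the smooth surface
\[
X=\{[x_0:x_1:y_0:y_1]\in\PP^3 : f(x)=g(y)\}
\]
the Fubini--Study form. Then
\[
t=\frac{|x|^2}{|x|^2+|y|^2},\qquad s=\frac{|f(x)|^2}{(|x|^2+|y|^2)^k}
\]
form an integrable system on $X$.
\end{theorem}

A deformation argument carries this system, and others like it, to entire families of surfaces.

\begin{theorem}\label{thm:surfaces}
Let $X$ be one of the following:
\begin{enumerate}
\item[(a)] a smooth surface in $\PP^3$;
\item[(b)] a smooth surface in the weighted projective space $\PP(1,1,1,m)$, $m\ge2$, that misses the singular point;
\item[(c)] a smooth surface in $\PP^1\times\PP^1\times\PP^1$ whose three degrees are positive.
\end{enumerate}
Let $\omega$ be an analytic K\"ahler form on $X$. In (a) and (b), assume that $[\omega]$ is a positive multiple of the hyperplane class. In (c), assume that it is the restriction of a K\"ahler class of the ambient space. Then $(X,\omega)$ carries an analytic integrable system.
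\end{theorem}

Case (b) contains all cyclic covers of $\PP^2$ branched along a smooth curve. Case (c) contains the elliptic surfaces $E(a)$, in degrees $(a,2,2)$, and a series of Horikawa surfaces, in degrees $(a,2,3)$ with $a\ge3$.

For hypersurfaces of higher dimension we obtain a weaker conclusion. Call a function \emph{meromorphic} if it is a quotient of two global real-valued analytic functions.

\begin{theorem}\label{thm:mero}
Let $X\subset\PP^{n+r}$, $n\ge1$, be a smooth complete intersection of $r\ge1$ hypersurfaces of the same degree, with the Fubini--Study form. There are a closed analytic submanifold $D\subset X$ of real codimension two and $n$ meromorphic functions on $X$ that are bounded and analytic on $X\setminus D$ and form an integrable system there.
\end{theorem}

We do not claim that the flows in Theorem~\ref{thm:mero} are complete. Theorem~\ref{thm:curves} below gives everywhere analytic systems in every dimension, on a class of branched covers of toric manifolds.

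These results answer the Question only for the families named. We do not settle it in general, nor for hypersurfaces of complex dimension three or more, where our integrals have a locus of indeterminacy.

All the proofs follow one plan. We start from an elementary integrable system on a larger space, and choose the equations of $X$ so that each of them forces a relation among the integrals. A dimension count then shows that the integrals still commute on $X$. Section~\ref{sec:system} carries this out for Theorem~\ref{thm:explicit}. Section~\ref{sec:higher} treats higher dimensions and proves Theorems~\ref{thm:surfaces} and~\ref{thm:mero}. The Appendix contains the analytic form of Moser's theorem.

\section{History}\label{sec:history}

\subsection{Integrable systems on closed manifolds}

Apart from toric manifolds and products of Riemann surfaces, the main source of analytic systems on closed manifolds is Lie theory. The argument shift method of Mishchenko and Fomenko \cite{MF} gives polynomial systems on coadjoint orbits. Bolsinov and Jovanovi\'c \cite{BJ} turn any noncommutative integrable system into a commutative one, but their integrals are only smooth.

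Harada and Kaveh \cite{HK} construct systems on a large class of projective manifolds by pulling back a moment map from a toric degeneration. Their integrals generate a torus action on a dense open set and extend continuously to the whole manifold.

In real dimension four, Leung and Symington \cite{LS} classified the closed manifolds that carry almost toric fibrations, whose singularities are of elliptic or focus-focus type. No surface of general type occurs in their list. Systems on such surfaces must therefore have other singularities, as ours do.

Two further pieces of earlier work are close to our construction. Symington's visible surfaces \cite{Sy} are submanifolds that lie over curves in the base of a Lagrangian fibration. Our manifolds likewise lie over small subsets of the base of an ambient system. Shioda and Katsura \cite{SK} showed that a Fermat surface is birational to a finite quotient of a product of two curves. Section~\ref{sec:reduced} gives a similar description of our Liouville tori.

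\subsection{Thimm's method on $\C^2$}

Thimm's method \cite{Th,GS} builds integrable systems out of moment maps. When the reduced spaces are two-dimensional, a single further invariant function completes the system. We need only the simplest case.

Give $\C^N$ the form $\Omega=i\sum dz_j\wedge d\bar z_j$. Let $\C^*$ act on $\C^2$ with positive weights $a_0,a_1$, and put
\[
N(x)=a_0|x_0|^2+a_1|x_1|^2.
\]
The Hamiltonian flow of $N$ is the action of the unit circle.

\begin{lemma}\label{lem:block}
Let $f$ be a weighted homogeneous polynomial of positive degree on $\C^2$ with no critical point outside the origin.
\begin{enumerate}
\item[(i)] The functions $N$ and $|f|^2$ Poisson-commute.
\item[(ii)] Let $c>0$. For every sufficiently small nonzero $w\in\C$ there is a point $x$ with $N(x)=c$ and $f(x)=w$ at which $dN$ and $d|f|^2$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
The circle action multiplies $f$ by a phase, which proves (i).

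The zero set of $f$ is a $\C^*$-invariant curve. Along each orbit of $\R_{>0}$ other than the origin, $N$ increases from $0$ to $\infty$ with positive derivative. Hence $f$ has a zero $x^0$ on the ellipsoid $S=\{N=c\}$, and the generator of $\R_{>0}$ at $x^0$ lies in $\ker df$ and is transverse to $S$. Since $df$ is onto $\C$ at $x^0$, so is its restriction to $T_{x^0}S$.

Thus $f|_S$ is a submersion on a neighbourhood of $x^0$, and the image of this neighbourhood contains a disc about $0$. At the points of the neighbourhood where $f\ne0$, the function $|f|^2$ has nonzero differential along $S$. This proves (ii).
\end{proof}

\section{The integrable system on a surface}\label{sec:system}

\subsection{The construction}

Functions that commute on a symplectic manifold usually fail to commute on a symplectic submanifold. The following lemma gives a condition under which they do. We state it so that it also allows a symplectic reduction.

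\begin{lemma}\label{lem:restrict}
Let $(A,\Omega)$ and $(X,\omega)$ be analytic symplectic manifolds, with $X$ connected of dimension $2n$. Let $Z\subset A$ be a submanifold and $q:Z\to X$ a submersion with $q^*\omega=\Omega|_Z$. Let $\Phi:A\to\R^\ell$ and $\Psi:X\to\R^\ell$ be analytic maps with $\Phi|_Z=\Psi\circ q$. Suppose that at every point $z$ of some nonempty open subset of $Z$,
\begin{enumerate}
\item[(i)] the subspace $\ker d\Phi_z\subset T_zA$ is isotropic, and
\item[(ii)] the rank of $d\Psi_{q(z)}$ is at most $n$.
\end{enumerate}
Then the components of $\Psi$ Poisson-commute on $X$, and some $n$ of them form an integrable system.
\end{lemma}

\begin{proof}
Let $z$ satisfy (i) and (ii), and put $K=\ker d\Psi_{q(z)}$. Any $v,v'\in K$ lift to vectors $\tilde v,\tilde v'\in T_zZ$. These lifts lie in $\ker d\Phi_z$, so
\[
\omega(v,v')=\Omega(\tilde v,\tilde v')=0 .
\]
Thus $K$ is isotropic. By (ii) its dimension is at least $n$. Hence $K$ is Lagrangian and $d\Psi$ has rank exactly $n$ at $q(z)$.

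The Hamiltonian vector of each component of $\Psi$ lies in the symplectic orthogonal of $K$, which is $K$. So the brackets of the components vanish at $q(z)$. Since $q$ is an open map, they vanish on a nonempty open subset of $X$, and then everywhere by analyticity.

Finally, choose $n$ components that are independent at one point $q(z)$. The wedge product of their differentials is an analytic form that is not identically zero, so it is nonzero on a dense open set.
\end{proof}

We treat $\PP^3$ and $\PP(1,1,1,m)$ together. Fix $m\ge1$, and let $\C^*$ act on $\C^4=\C^2_x\times\C^2_y$ with weights $(1,1,1,m)$. Put
\[
N_1=|x_0|^2+|x_1|^2,\qquad N_2=|y_0|^2+m|y_1|^2 .
\]
Then $\PP(1,1,1,m)$ is the quotient of $\{N_1+N_2=1\}$ by the circle. Let $W_m$ be the open subset over which the action is free. It is all of $\PP^3$ when $m=1$, and is the complement of $[0:0:0:1]$ otherwise. Reduction of $\Omega$ gives an analytic K\"ahler form $\omega_m$ on $W_m$, whose class is a positive multiple of the hyperplane class. The form $\omega_1$ is a constant multiple of the Fubini--Study form.

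Let $k$ be a positive multiple of $m$. Let $f(x)$ and $g(y)$ be weighted homogeneous of degree $k$, each with no critical point outside the origin. If $m\ge2$, assume also that $g(0,1)\ne0$. One such pair is
\begin{equation}\label{eq:fermat}
f=x_0^k+x_1^k,\qquad g=y_0^k+y_1^{k/m}.
\end{equation}
The polynomial $f(x)-g(y)$ has no critical point outside the origin, so it defines a smooth compact surface $X\subset W_m$. This surface is connected, being an ample divisor in a projective threefold.

Put
\[
Z=\{f(x)=g(y),\ N_1+N_2=1\}\subset\C^4 ,
\]
and let $q:Z\to X$ be the quotient by the circle. By the definition of the reduced form, $q^*\omega_m=\Omega|_Z$. The functions $N_1$ and $|f|^2$ are invariant under the circle, so they descend from $Z$ to analytic functions $t$ and $s$ on $X$.

\begin{theorem}\label{thm:main}
The functions $t$ and $s$ form an integrable system on $(X,\omega_m)$.
\end{theorem}

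For $m=1$ this is Theorem~\ref{thm:explicit}. Indeed, a binary form without repeated roots has no critical point outside the origin, and the formulas of that theorem are the scale-invariant extensions of $N_1$ and $|f|^2$ from the unit sphere.

To prove Theorem~\ref{thm:main}, we apply Lemma~\ref{lem:restrict} to the map
\[
\Phi=\bigl(N_1,\ |f|^2,\ N_2,\ |g|^2\bigr):\C^4\to\R^4 .
\]
Its two hypotheses are checked in the next two propositions.

\begin{proposition}\label{prop:iso}
The subspace $\ker d\Phi_z$ is Lagrangian for all $z$ in a nonempty open subset of $Z$.
\end{proposition}

\begin{proof}
The first two components of $\Phi$ commute by Lemma~\ref{lem:block}(i), and so do the last two. The two pairs depend on different factors of $\C^2\times\C^2$, so all four components commute. Hence $\ker d\Phi$ is Lagrangian wherever $d\Phi$ has rank four, which is an open condition.

Apply Lemma~\ref{lem:block}(ii) to $f$ and to $g$, with $c=\frac12$ and the same small $w\ne0$. This gives points $x$ and $y$ with
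\[
N_1(x)=N_2(y)=\tfrac12,\qquad f(x)=g(y)=w ,
\]
such that $d\Phi$ has rank four at $(x,y)$. This point lies in $Z$.
\end{proof}

\begin{proposition}\label{prop:rank}
We have $\Phi|_Z=\Psi\circ q$, where $\Psi=(t,s,1-t,s)$. In particular $d\Psi$ has rank at most two.
\end{proposition}

\begin{proof}
The equations of $Z$ give $N_2=1-N_1$ and $|g|^2=|f|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:restrict}, the components of $\Psi$ commute and two of them are independent on a dense open set. All of them are functions of $t$ and $s$, so $t$ and $s$ are independent on that set.
\end{proof}

\begin{remark}
Take $m=1$ and $k=5$ in \eqref{eq:fermat}. The group $\mathbb Z/5$ acts freely on $X$, multiplying the four coordinates by $1,\zeta,\zeta^2,\zeta^3$, where $\zeta$ is a primitive fifth root of unity. It preserves the symplectic form and the functions $t$ and $s$. So the system descends to the classical Godeaux surface.
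\end{remark}

\subsection{Interpretation on the reduced spaces}\label{sec:reduced}

The fibres of the system can be read off from the reduced spaces of the two factors $\C^2$. We describe them for the Fermat surface, that is, for $m=1$ and $k\ge3$ in \eqref{eq:fermat}. Both reduced spaces are $\PP^1$, and both carry the function
\[
\rho([x])=\frac{|x_0^k+x_1^k|^2}{|x|^{2k}} .
\]

\begin{proposition}
The image of $(t,s)$ is the region
\[
0\le t\le1,\qquad 0\le s\le\min(t,1-t)^k .
\]
For $s>0$, the fibre over $(t,s)$ is a $k$-sheeted covering of
\begin{equation}\label{eq:product}
\{\rho=s/t^k\}\times\{\rho=s/(1-t)^k\}\subset\PP^1\times\PP^1 .
\end{equation}
Every critical value lies on the line $s=0$ or on one of the curves $s=ct^k$ and $s=c(1-t)^k$, where $c\in\{1,2^{2-k}\}$.
\end{proposition}

\begin{proof}
In the coordinate $u=x_1/x_0$, and away from the zeros of $\rho$,
\[
\frac1k\,\frac{\partial\log\rho}{\partial u}
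=\frac{u^{k-1}-\bar u}{(1+u^k)(1+|u|^2)} .
\]
So the critical points of $\rho$ other than its zeros are $u=0$ and $u=\infty$, with value $1$, and the $k$ roots of $u^k=1$, with value $2^{2-k}$. In particular the image of $\rho$ is $[0,1]$.

For $0<t<1$ we have $s=t^k\rho([x])=(1-t)^k\rho([y])$ on $Z$. Conversely, suppose $s>0$ and take a point of \eqref{eq:product}. Choose representatives with $|x|^2=t$ and $|y|^2=1-t$. Then $|f(x)|=|g(y)|\ne0$, and the equation $f(x)=g(y)$ has exactly $k$ solutions for the relative phase of $x$ and $y$. This gives the covering. The points with $s=0$ are obtained by taking $x$ and $y$ to be zeros of $f$ and $g$. The description of the image follows.

Finally, if $s>0$ and both $[x]$ and $[y]$ are regular points of $\rho$, then $d\Phi$ has rank four. The proof of Lemma~\ref{lem:restrict} then shows that $dt$ and $ds$ are independent at the corresponding point of $X$.
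\end{proof}

\begin{remark}\label{rem:limit}
The construction uses the fact that the equation of $X$ has only two groups of terms. An equation $f(x)+g(y)+h(z)=0$ imposes only inequalities on $|f|$, $|g|$ and $|h|$, so hypothesis (ii) of Lemma~\ref{lem:restrict} fails. In Section~\ref{sec:ci} we replace absolute values by imaginary parts. This restores the relation, but the integrals are then only meromorphic.
\end{remark}

\section{Higher dimensions and families}\label{sec:higher}

\subsection{Subvarieties of products of curves}

Let $T\subset(\PP^1)^\ell$ be the closure of an $n$-dimensional subtorus of $(\C^*)^\ell$. Assume that $T$ is smooth and that no coordinate is constant on it. For $1\le i\le\ell$, let $C_i$ be a compact Riemann surface with an analytic K\"ahler form. Let $\varphi_i:C_i\to\PP^1$ be a nonconstant holomorphic map that is unramified over $0$ and $\infty$. For $\lambda\in(\C^*)^\ell$, put
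\[
X_\lambda=\Bigl\{p\in\prod_i C_i:\ \bigl(\lambda_1\varphi_1(p_1),\dots,\lambda_\ell\varphi_\ell(p_\ell)\bigr)\in T\Bigr\}.
\]

\begin{theorem}\label{thm:curves}
For almost every $\lambda$, the set $X_\lambda$ is a complex submanifold of dimension $n$, cut out transversally. For the restriction of the product K\"ahler form, the analytic functions
\[
h_i=\frac{|\varphi_i|^2}{1+|\varphi_i|^2},\qquad 1\le i\le\ell,
\]
Poisson-commute on $X_\lambda$. On each component of $X_\lambda$, some $n$ of them form an integrable system.
\end{theorem}

\begin{proof}
The map $(\lambda,p)\mapsto(\lambda_i\varphi_i(p_i))_i$ is a submersion onto $(\PP^1)^\ell$. Indeed, in the $i$-th factor we may vary $\lambda_i$ if $\varphi_i(p_i)\in\C^*$, and we may vary $p_i$ otherwise, since $\varphi_i$ is unramified over $0$ and $\infty$. The first assertion now follows from the parametric transversality theorem.

Let $X$ be a component of $X_\lambda$. It maps to $T$ with finite fibres, and hence onto $T$. So each $p_i$ is nonconstant on $X$. Therefore there is a nonempty open subset $U\subset X$ on which, for every $i$, the point $p_i$ is not a zero, a pole or a critical point of $\varphi_i$.

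Take $\Phi=(h_1,\dots,h_\ell)$ on $A=\prod C_i$. At a point of $U$, the kernel of $d\Phi$ is the direct sum of one real line in each $T_{p_i}C_i$, so it is Lagrangian. On $U$, the vector $(\log|\lambda_i\varphi_i|)_i$ lies in a fixed $n$-dimensional subspace of $\R^\ell$, because it comes from a point of the subtorus. Each $h_i$ is a function of $\log|\lambda_i\varphi_i|$, so $\Phi|_X$ has rank at most $n$ on $U$. Lemma~\ref{lem:restrict} applies with $Z=X$.
\end{proof}

Suitable $T$ exist in every dimension. For example, take the closure of the set of points $(u_i/u_j)_{0\le i<j\le n}$, where $u\in(\C^*)^{n+1}$. Every point of the closure lies in a chart where, after reordering the $u_i$, all the ratios $u_i/u_j$ with $i<j$ are finite. In this chart every ratio is a monomial in the $n$ consecutive ones. So the closure is a graph over $\C^n$, and is smooth.

For $n=2$, after inverting one coordinate, this $T$ is the closure of $\{w_1w_2w_3=1\}$ in $(\PP^1)^3$. Take $C_i=\PP^1$ and $\varphi_i=f_i/g_i$, where $f_i$ and $g_i$ are binary forms of degree $d_i\ge1$ and $f_ig_i$ has no repeated root. Then Theorem~\ref{thm:curves} gives an integrable system on the smooth surface
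\begin{equation}\label{eq:tri}
\mu\,f_1f_2f_3=g_1g_2g_3
\end{equation}
of degrees $(d_1,d_2,d_3)$, for a general constant $\mu$. The symplectic form may be any positive combination of the Fubini--Study forms of the three factors.

\subsection{Complete intersections}\label{sec:ci}

Let $n,r,k\ge1$ and $N=n+r$. Choose a \emph{real} matrix $(c_{ij})$, with $1\le i\le r$ and $0\le j\le N$, whose $r\times r$ minors are all nonzero. A Vandermonde matrix will do. Put
\begin{equation}\label{eq:ci}
X=\Bigl\{[z]\in\PP^N:\ \sum_{j=0}^N c_{ij}z_j^k=0\ \text{ for }1\le i\le r\Bigr\},\qquad D=X\cap\{z_0=0\}.
\end{equation}

Any $r$ columns of the matrix are independent, so every point of $X$ has at least $r+1$ nonzero coordinates. The Jacobian of the equations therefore has rank $r$. Thus $X$ is a smooth complete intersection of dimension $n$, and in particular is connected. The same argument, with the column $j=0$ deleted, shows that $D$ is a smooth divisor in $X$. Likewise, no coordinate $z_j$ vanishes identically on $X$.

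\begin{proposition}\label{prop:ci}
Some $n$ of the real rational functions
\[
R_j=\frac{\bigl(\im(z_j^k\,\bar z_0^{\,k})\bigr)^2}{|z_0|^{2k}\,|z|^{2k}},\qquad 1\le j\le N,
\]
form an integrable system on $X\setminus D$ for the Fubini--Study form. These functions are meromorphic on $X$, and on $X\setminus D$ they are analytic with values in $[0,1]$.
\end{proposition}

\begin{proof}
Each point of $\PP^N$ with $z_0\ne0$ has a unique representative with $|z|=1$ and $z_0>0$. This identifies $\{z_0\ne0\}$ analytically with the open unit ball $A\subset\C^N$, with coordinates $z_1,\dots,z_N$. The form $dz_0\wedge d\bar z_0$ vanishes where $z_0$ is real. Hence the Fubini--Study form corresponds to a constant multiple of the standard form on $A$.

Let $\Phi=(\im z_1^k,\dots,\im z_N^k)$ on $A$. Where all the $z_j$ are nonzero, $\ker d\Phi$ is the direct sum of one real line in each coordinate plane, so it is Lagrangian. This holds on a nonempty open subset of $X\setminus D$.

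Since $z_0$ and the $c_{ij}$ are real, the imaginary parts of the equations \eqref{eq:ci} read
\[
\sum_{j=1}^N c_{ij}\,\im z_j^k=0,\qquad 1\le i\le r .
\]
These are $r$ independent linear relations. So $\Phi$ has rank at most $N-r=n$ on $X\setminus D$.

The manifold $X\setminus D$ is connected. By Lemma~\ref{lem:restrict}, some $n$ of the functions $\im z_j^k$ form an integrable system on it. None of these $n$ functions vanishes identically, so their squares also form an integrable system. In the chosen representative, the squares are the $R_j$, and they lie in $[0,1]$. Finally, $R_j$ is the quotient of the two analytic functions
\[
\bigl(\im(z_j^k\,\bar z_0^{\,k})\bigr)^2/|z|^{4k}\qquad\text{and}\qquad |z_0|^{2k}/|z|^{2k}
\]
on $\PP^N$.
\end{proof}

\subsection{From one equation to the whole family}

\begin{proof}[Proof of Theorems~\ref{thm:surfaces} and~\ref{thm:mero}]
Let $(W,\omega_W)$ be the ambient K\"ahler manifold. It is $W_m$ in cases (a) and (b) of Theorem~\ref{thm:surfaces}, $(\PP^1)^3$ with a product of Fubini--Study forms in case (c), and $\PP^{n+r}$ in Theorem~\ref{thm:mero}. Scale $\omega_W$, separately on each factor in case (c), so that its restriction to $X$ is cohomologous to the given form $\omega$.

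In case (b), the equation of $X$ contains a pure power of $y_1$, because $X$ misses $[0:0:0:1]$. Its degree is therefore a multiple of $m$. So in every case we have constructed a model $X_0\subset W$ with the same degrees as $X$. It is given by \eqref{eq:fermat} in cases (a) and (b), by \eqref{eq:tri} in case (c), and by \eqref{eq:ci} for Theorem~\ref{thm:mero}. By Theorem~\ref{thm:main}, Theorem~\ref{thm:curves} and Proposition~\ref{prop:ci}, the manifold $(X_0,\omega_W|_{X_0})$ carries a system of the required kind.

The equations of the given degrees that cut out a compact submanifold of $W$ transversally form a Zariski open subset of a complex vector space. This subset is connected, so there is a smooth path of such submanifolds $X_\tau$, $0\le\tau\le1$, from $X_0$ to $X_1=X$. Ehresmann's theorem gives a smooth family of embeddings $\iota_\tau:X_0\to W$ with images $X_\tau$, starting from the inclusion.

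The forms $\iota_\tau^*\omega_W$ are symplectic, because each $X_\tau$ is a complex submanifold. They are all cohomologous. The segment from $\omega_W|_X$ to $\omega$ also consists of cohomologous K\"ahler forms. Two applications of Moser's theorem \cite{Mo} give a smooth symplectomorphism from $(X_0,\omega_W|_{X_0})$ to $(X,\omega)$.

By Proposition~\ref{prop:moser}, there is also an analytic symplectomorphism. It carries the system on $X_0$ to the required system on $X$. In Theorem~\ref{thm:mero}, the submanifold $D$ is the image of the divisor in \eqref{eq:ci}.
\end{proof}

\appendix
\section{Moser's theorem in the analytic category}

The following fact is due to Kutzschebauch and Loose \cite{KL}. We include a proof of the compact case.

\begin{proposition}\label{prop:moser}
If two closed analytic symplectic manifolds $(M,\omega)$ and $(M',\omega')$ are smoothly symplectomorphic, then they are analytically symplectomorphic.
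\end{proposition}

\begin{proof}
Let $\phi:M\to M'$ be a smooth symplectomorphism. By \cite{Gr}, both manifolds embed analytically in Euclidean spaces. Approximate $\phi$ in the $C^1$ topology by a polynomial map, and compose with the analytic retraction of a tubular neighbourhood onto $M'$. This gives an analytic diffeomorphism $\psi$ that is $C^1$-close to $\phi$ and homotopic to it.

The form $\beta=\psi^*\omega'-\omega$ is analytic, exact and uniformly small. So $\omega_\tau=\omega+\tau\beta$ is symplectic for $0\le\tau\le1$.

Give $M$ the analytic metric induced by its embedding. By Hodge theory, there is a two-form $\gamma$ with $\Delta\gamma=\beta$ and $\beta=dd^*\gamma$. A solution of an elliptic system with analytic coefficients and analytic right-hand side is analytic \cite{MN}. Hence $\alpha=d^*\gamma$ is an analytic primitive of $\beta$.

The vector field $v_\tau$ defined by $\omega_\tau(v_\tau,\cdot)=-\alpha$ is analytic jointly in $\tau$ and the point. Its flow $\chi_\tau$ is therefore analytic, and it satisfies $\chi_\tau^*\omega_\tau=\omega$. The map $\psi\circ\chi_1$ is an analytic symplectomorphism.
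\end{proof}

\end{document}
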